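\documentclass[11pt]{article}

\usepackage{amssymb,amsthm,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\Dif}{\mathrm{D}}
\newcommand{\dist}{\mathrm{dist}}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\begin{document}

\title{Gluing Hyperspheres in $\Sph^{n+1}$ along Delaunay Necks: \\ A Short Proof of Butscher's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Butscher showed that a balanced, non-degenerate configuration of nearly tangent hyperspheres in $\Sph^{n+1}$ can be glued into a hypersurface of constant mean curvature (CMC). A short, self-contained proof is given here. The necks are taken to be exactly CMC and are allowed to move independently of the hyperspheres. The analysis then reduces to one compactness argument, valid for every $n \geq 2$, and the obstructions are removed by one application of Brouwer's theorem.
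\end{abstract}

\section{Introduction}

\paragraph{Gluing constructions of constant mean curvature hypersurfaces.}
A hypersurface is CMC when its area is stationary under variations that preserve the enclosed volume. Round spheres are the simplest examples. Kapouleas \cite{k1,k2} obtained many more in $\R^3$ by joining nearly tangent spheres with small necks and then correcting the mean curvature. Each neck pulls on the two spheres that it joins, and the flux formula of Korevaar, Kusner and Solomon \cite{kks} shows that the pulls on each sphere must cancel. This is the \emph{balancing condition}. Breiner and Kapouleas \cite{bk} extended the construction to $\R^{n+1}$, and Traizet \cite{tr} recovered the non-compact examples in $\R^3$ by loop group methods.

In $\Sph^{n+1}$, symmetric configurations were glued by Butscher and Pacard \cite{bp} and by Butscher \cite{b2}. The general result for hyperspheres is Main Theorem~1 of Butscher's paper \cite{b1}. Its proof bends the hyperspheres by Green's functions, matches their expansions with catenoids at an intermediate radius, and patches local solutions into a right inverse of the Jacobi operator. It relies on \cite{b2} for several estimates and for a separate linear analysis when $n=2$. The purpose of the present paper is to prove the theorem without any of these steps.

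\paragraph{Statement of results.}
Let $n \geq 2$ and $\alpha \in (0,\pi/2)$, and let $S(p) \subseteq \Sph^{n+1}$ be the hypersphere with centre $p$ and geodesic radius $\alpha$. An \emph{initial configuration} $\Lambda^\#$ is a finite graph without isolated vertices, together with a hypersphere $S(\mathring p_v)$ for each vertex $v$, such that
$$\dist(\mathring p_v, \mathring p_{v'}) = 2\alpha + \tau_e, \qquad \tau_e > 0,$$
for each edge $e = vv'$. Put $\tau := \max \tau_e$, and let $T_{ve}$ be the unit vector at $\mathring p_v$ pointing towards $\mathring p_{v'}$. The configurations of \cite{b1} are those obtained by spacing the centres evenly along the segments of a geodesic network $\Gamma$, possibly with windings.

A gap $t$ is bridged by a neck of width $\eps(t)$. Here $\eps$ may be any smooth positive function such that, as $t \to 0$,
\begin{equation}\label{eq:eps}
t \sim \begin{cases} 2\eps \log(1/\eps) & n = 2 \\ 2 c_n \eps & n \geq 3 \end{cases}
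\qquad\quad t\eps' \sim \eps, \qquad t^2 \eps'' = O(\eps),
\end{equation}
where $c_n := \int_1^\infty (x^{2n-2}-1)^{-1/2}\,\dif x$. It may depend on $\alpha$ if \eqref{eq:eps} is locally uniform in $\alpha$. The matching equations of \cite[\S 2.5]{b1} define such a function, up to a factor $2$ coming from the coordinates used there. Write $\bar\eps := \eps(\tau)$. The configuration is \emph{balanced} if
\begin{equation}\label{eq:bal}
F_v := \sum_{e \ni v} \eps(\tau_e)^{n-1} T_{ve} = 0 \qquad \text{for every } v.
\end{equation}
At a centre interior to a segment of $\Gamma$, this just says that the spacing is even.

Let $G \subseteq O(n+2)$ be a group of symmetries of the configuration, possibly trivial. Let $\mathcal D$ be the space of $G$-invariant displacements $\sigma = (\sigma_v)$, where $\sigma_v \in T_{\mathring p_v}\Sph^{n+1}$. Regard $F$ as a function of the centres and set
$$Q := -\bar\eps^{\,1-n}\, \Dif F(\mathring p) : \mathcal D \to \mathcal D .$$
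This operator is symmetric (see Section \ref{sec:coords}). It annihilates each infinitesimal rotation $Y\mathring p = (Y \mathring p_v)$, $Y \in \mathfrak{so}(n+2)$, that lies in $\mathcal D$. As in \cite[\S\S 4.3, 5]{b1}, \emph{full rank} means that the image of $Q$ and these rotations together span $\mathcal D$.

The configuration changes with $\tau$, so ``$\tau$ sufficiently small'' must be understood relative to bounds on the other data. These will be expressed by one constant $K \geq 1$.
\begin{itemize}
\item[(A)] $1/K \leq \alpha \leq \pi/2 - 1/K$, every $\tau_e \geq \tau/K$, and the midpoints of the edges are at least $1/K$ apart.
\item[(B)] \emph{Full rank:} every $f \in \mathcal D$ can be written as $f = Q\sigma + Y \mathring p$ with $\sigma \in \mathcal D$, $Y \in \mathfrak{so}(n+2)$ and $|\sigma| + |Y| \leq K|f|$.
\end{itemize}
Every configuration of full rank with distinct midpoints satisfies (A) and (B) for some $K$. Such bounds are left out of the statement in \cite{b1} but are used in its proof. There, \S 3.2 separates the necks by a distance independent of $\tau$, \S 3.5 measures all necks by one scale, and \S 4.3 inverts the balancing map on a ball whose size is governed by $\bar\eps^{\,n-1}$. Nothing is claimed here for families along which $K$ is unbounded.

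\begin{mainthm}
Let $\beta \in (0,1)$ and let $\Lambda^\#$ be a balanced configuration satisfying {\rm (A)} and {\rm (B)}. If $\tau$ is small enough in terms of $n$, $\beta$, $K$ and the function $\eps$, then there are a $G$-invariant approximate solution $\tilde\Lambda$ and a $G$-invariant function $u$ on it whose normal graph $\Lambda$ is a smooth, closed, immersed hypersurface of constant mean curvature $n\cot\alpha$. Moreover, the following hold as $\tau \to 0$.
\begin{enumerate}
\item $\tilde \Lambda$ is formed from the hyperspheres of $\Lambda^\#$, displaced by $o(\sqrt\tau)$, and necks of width $(1+o(1))\,\eps(\tau_e)$ that converge to catenoids after rescaling.
\item $\|u\|_{C^{2,\beta}(\tilde\Lambda)} = o(1)$.
\item $\Lambda$ is embedded if and only if $\tilde\Lambda$ is, provided that the displaced centres satisfy $|\dist(p_v,p_{v'}) - 2\alpha| \geq \tau/K$ whenever $v, v'$ are not neighbours.
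\end{enumerate}
\end{mainthm}

As in the proof in \cite{b1}, the approximate solution contains small displacement parameters that are chosen at the end. Here the necks are displaced too; the remark in Section \ref{sec:end} compares the two constructions. The norm in (2) is unweighted, whereas \cite{b1} estimates a weighted one. The proviso in (3) is not stated in \cite{b1}, where only the necks are examined. Something of the kind is needed to deduce (3) from the smallness of $u$, since a small perturbation can make two nearly touching sheets cross.

Several ideas in the proof are borrowed. Delaunay necks, the finite-dimensional correction terms, and dislocations between necks and spheres come from Kapouleas \cite{k1,k3} and Breiner--Kapouleas \cite{bk}. The latter is the closest earlier work in method, and it too reads the obstruction from the flux of the final hypersurface. Weights between $1$ and $2$, with the low Fourier modes fixed by Cauchy data, follow Mazzeo and Pacard \cite{mp}. Proving uniform estimates by blow-up is also a standard device.

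The simplification comes from combining these ideas so that the crude estimate $o(\tau)$ for the error suffices. The linear problem becomes a single uniformly invertible operator. A rescaling of the displacements (Lemma \ref{lem:coords}) then makes the balancing map a small continuous perturbation of an isometry, so no error term is ever differentiated with respect to the parameters. The only results quoted are textbook ones: basic elliptic theory \cite{gt}, the contraction principle, the implicit function theorem and Brouwer's theorem.

\section{Construction of the Approximate Solution}

Throughout, $c$ and $C$ are positive constants depending only on $n,\beta,K$ and the function $\eps$. The symbol $o(\cdot)$ refers to $\tau \to 0$ and is uniform in all other parameters. By (A), the number of hyperspheres is bounded and the angles between the $T_{ve}$ at a vertex are bounded below. By \eqref{eq:eps},
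$$\bar\eps \leq C\tau, \qquad \bar\eps^{\,n-1} = o(\tau), \qquad \tau \leq C \bar\eps \log(1/\bar\eps),$$
and $\eps(t)$ is comparable to $\bar\eps$ when $t$ is comparable to $\tau$.

\subsection{The Hyperspheres}

The mean curvature $H$ is the divergence of the outward unit normal $\nu$. Its linearization under normal variations is $-L$, where $L := \Delta + |A|^2 + n$. Put $h := \cot\alpha$, so that $S(p)$ has mean curvature $H_\alpha := nh$.

Let $\omega$ range over the unit sphere of $T_p\Sph^{n+1}$. The \emph{radial graph} of a function $g(\omega)$ is
$$\omega \longmapsto \cos(\alpha + g)\,p + \sin(\alpha+g)\,\omega .$$
On $S(p)$ the operator $L$ equals $L_S := \sin^{-2}(\alpha)(\Delta_\omega + n)$. Its kernel consists of the functions $\ell_a(\omega) := \langle a,\omega\rangle$ with $a \in T_p\Sph^{n+1}$. The hypersphere $S(\exp_p a)$ is the radial graph of $\ell_a + O(|a|^2)$, and $\langle Yx,\nu\rangle = \ell_{Yp}$ on $S(p)$ for $Y \in \mathfrak{so}(n+2)$.

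\subsection{The Necks}

The necks are pieces of the classical rotational CMC hypersurfaces; see for instance \cite{pe}. Around a great circle, use the coordinates
$$\big(\sqrt{1-r^2}\cos z,\ \sqrt{1-r^2}\sin z,\ r\theta\big), \qquad \theta \in \Sph^{n-1}.$$
A profile curve $(z(s),r(s))$ has unit speed if
\begin{equation}\label{eq:ode}
(1-r^2)\,\dot z = P(r), \qquad \dot r^2 = 1 - r^2 - P(r)^2 .
\end{equation}
The hypersurface it generates has principal curvatures $P/r$, with multiplicity $n-1$, and $P'$. Hence $H = H_\alpha$ when $P(r) = hr + wr^{1-n}$ with $w$ constant.

For small $\eps > 0$, take $w := \eps^{n-1}(\sqrt{1-\eps^2} - h\eps)$. Consider the solution of \eqref{eq:ode} with $\ddot r = -r - PP'$, $r(0) = \eps$ and $z(0) = 0$. The \emph{neck} $N_\eps$ is its part up to $r = r_0 := \frac12\sin\alpha$, and the sphere $s=0$ is its \emph{waist}. The convex function $r^2+P^2$ equals $1$ at $\eps$ and is less than $1$ at $r_0$. So the two halves of $N_\eps$ are graphs $z = \pm z_\eps(r)$ over $[\eps,r_0]$, with
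$$z_\eps' = \frac{P}{(1-r^2)\sqrt{1-r^2-P^2}} .$$
Taking $w=0$ gives a function $z_0$ with $z_0(0)=0$. Its graph lies on the hypersphere centred at the point $z = \alpha$ of the axis.

\begin{lemma}\label{lem:neck}
The following hold as $\eps \to 0$.
\begin{enumerate}
\item[(a)] Let $r_i \to 0$ and $\eps_i/r_i \to \hat\eps \in [0,1]$, and dilate $N_{\eps_i}$ by $1/r_i$. If $\hat\eps>0$, it converges smoothly on compact sets to the catenoid of waist radius $\hat\eps$. If $\hat\eps = 0$, each half converges to the punctured hyperplane $z=0$.
\item[(b)] $c(\eps + r^2) \leq z_\eps(r) \leq C\big(r^2 + \eps\log(r/\eps)\big)$ for $4\eps \leq r \leq r_0$.
\item[(c)] If $\eps = \eps(t)$, then $z_\eps - z_0 = t/2 + o(t)$ in $C^3$ on compact subintervals of $(0,r_0]$.
\end{enumerate}
\end{lemma}

\begin{proof}
After dilation, the differential equations converge to those with $\dot z = (\hat\eps/r)^{n-1}$ and $\dot r^2 = 1 - \dot z^2$. This gives (a), except for the height of the limiting hyperplane, which will follow from (b). In particular, for fixed $R \geq 4$,
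$$z_\eps(R\eps) - z_0(R\eps) = \eps\int_1^R (x^{2n-2}-1)^{-1/2}\,\dif x + o(\eps).$$
On $[4\eps,r_0]$, put $m := wr^{1-n} \leq \eps/r$. There $\sqrt{r^2+P^2} \leq r/\sin\alpha + m \leq 3/4$. Hence $z_\eps'$ is comparable to $r + m$, which gives (b). Also
$$z_\eps' - z_0' = \int_{hr}^{hr+m} (1-r^2-y^2)^{-3/2}\,\dif y = m\,\big(1 + O(r^2+m^2)\big).$$
Integrate this from $R\eps$ to a fixed $r$. If $n \geq 3$, the integral is $O(\eps/R)$, and letting $R \to \infty$ gives $z_\eps - z_0 = c_n\eps + o(\eps)$. If $n=2$, take $R = 4$ to get $z_\eps - z_0 = \eps\log(1/\eps) + O(\eps)$. By \eqref{eq:eps}, both expressions are $t/2 + o(t)$. On a fixed interval the derivatives of $z_\eps - z_0$ are $O(w) = o(t)$.
\end{proof}

Given points $q,q'$ at distance $2\alpha+t$, let $N(q,q')$ be the copy of $N_{\eps(t)}$ whose axis passes through $q$ and $q'$ and whose waist is centred at their midpoint. Translation in $z$ is an isometry. So part (c) says that, at any fixed distance from the waist, the two halves of $N(q,q')$ are within $o(t)$ of $S(q)$ and $S(q')$ in $C^3$.

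\subsection{Assembling the Approximate Solution}

The approximate solution depends on displaced centres $p_v$ and on \emph{dislocations} $a_{ve} \in T_{p_v}\Sph^{n+1}$, one for each end of each edge. These are required to satisfy
\begin{equation}\label{eq:adm}
|p_v - \mathring p_v| \leq \sqrt\tau, \qquad t_e := \dist(p_v,p_{v'}) - 2\alpha \in \Big[\frac{\tau}{2K},\, 2\tau\Big], \qquad |a_{ve}| \leq \frac{\tau}{8K}.
\end{equation}
From now on $T_{ve}$ refers to the displaced centres. To the edge $e = vv'$ assign the neck $N(\exp_{p_v} a_{ve}, \exp_{p_{v'}} a_{v'e})$. Its waist radius is $\eps_e = \eps(t_e + O(|a|))$.

Fix a small $\rho>0$ such that the caps of angular radius $3\rho$ about the $T_{ve}$ are disjoint on each hypersphere. Let $\chi_{ve}$ be a fixed cut-off function of the angle between $\omega$ and $T_{ve}$, equal to $1$ up to angle $\rho$ and to $0$ beyond $2\rho$. Over the annulus between these angles, the neck is the radial graph about $p_v$ of a function
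$$g_{ve} = \ell_{a_{ve}} + o(\tau) \qquad \text{in } C^3 .$$
Let $\tilde\Lambda_v$ consist of the radial graph of $\sum_e \chi_{ve}g_{ve}$ outside the caps of radius $\rho$, continued by the half-necks as far as their waists. The \emph{approximate solution} $\tilde\Lambda = \tilde\Lambda[p,a]$ is the closed immersed hypersurface obtained by joining the $\tilde\Lambda_v$ along the waists. It is $G$-invariant when $(p,a)$ is.

Put $\phi_v := 1 - \sum_e\chi_{ve}$. For collections of vectors $b_{ve}, k_v \in T_{p_v}\Sph^{n+1}$, define functions on $\tilde\Lambda$ by
$$W(b) := \sum_{e \ni v} L_S(\chi_{ve}\,\ell_{b_{ve}}), \qquad Z(k) := \phi_v\,\ell_{k_v} \qquad \text{on } \tilde\Lambda_v .$$
Both vanish inside the caps of radius $\rho$, and they are extended by zero to the half-necks. The radial graph of a function $g$ of size $O(\tau)$ in $C^3$ has mean curvature $H_\alpha - L_S g + O(\tau^2)$ in $C^1$. Hence the function
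\begin{equation}\label{eq:err}
\mathcal E := H_{\tilde\Lambda} - H_\alpha + W(a)
\end{equation}
is supported in the annuli, and $\|\mathcal E\|_{C^1} = o(\tau)$.

\section{The Exact Solution up to Finite-Dimensional Error}

\subsection{Function Spaces and Norms}

Let $\zeta := r$ on the half-necks, and $\zeta := 1$ on the rest of $\tilde\Lambda$. By Lemma \ref{lem:neck}(a), dilating by $1/\zeta(x)$ turns a neighbourhood of any point $x$ into a ball $B_x$ of fixed radius whose geometry is uniformly bounded to all orders. Define
$$\|u\|_{j,\gamma} := \sup_x\ \zeta(x)^{-\gamma}\,\|u\|_{C^{j,\beta}(B_x)},$$
where the norm on $B_x$ is taken in the dilated metric. Fix $\delta := (3+\beta)/2 \in (1,2)$.

Let $\mathcal X$ be the space of triples $(u,b,k)$, with $u \in C^{2,\beta}(\tilde\Lambda)$, such that
\begin{itemize}
\item[(i)] on each waist, $u$ and $\partial_s u$ are $L^2$-orthogonal to $1,\theta^1,\dots,\theta^n$;
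\item[(ii)] $\sum_{e\ni v} b_{ve} = 0$ for each $v$.
\end{itemize}
Give it the norm $\|u\|_{2,\delta} + |b| + |k|$.

\subsection{Jacobi Fields}

\begin{lemma}\label{lem:liou}
In each of the following cases, $u = 0$.
\begin{enumerate}
\item[(a)] $u$ is defined on $S(p_v)$ minus the points $\omega = T_{ve}$, is $O(\dist^\delta)$ at these points, and solves $L_S u + W(b) + Z(k) = 0$ with $b$ satisfying {\rm (ii)}. In this case $b$ and $k$ vanish too.
\item[(b)] $u$ is harmonic on $\R^n\setminus\{0\}$, and $|u| \leq Cr^\delta$.
\item[(c)] $u$ is a Jacobi field on a catenoid, satisfies {\rm (i)}, and $|u| \leq Cr^\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Drop the index $v$. The function $U := u + \sum_e \chi_e\ell_{b_e}$ is bounded, so it solves $L_S U = -\phi\,\ell_k$ across the punctures. Integrating against $\ell_k$ gives $k=0$. Hence $U = \ell_d$ for some vector $d$. Near $T_e$ we have $\ell_{d-b_e} = u = O(\dist^\delta)$. Since $\delta>1$, this forces $b_e = d$. Now (ii) gives $d=0$, so $b=0$ and $u=0$.

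(b) The singularity is removable. Then $u$ is affine because $\delta<2$, and zero because $\delta>1$.

(c) Scale so that $\dot r^2 = 1 - r^{2-2n}$. The coefficient $y(s)$ in $u$ of a spherical harmonic with eigenvalue $\lambda$ satisfies
$$L_\lambda y := \ddot y + (n-1)\frac{\dot r}{r}\,\dot y - \frac{\lambda}{r^2}\,y + \frac{n(n-1)}{r^{2n}}\,y = 0 .$$
For harmonics of degree $0$ or $1$, condition (i) gives $y(0) = \dot y(0) = 0$, so $y=0$. For the others, $\lambda \geq 2n$. Using $\ddot r = (n-1)r^{1-2n}$, one finds
$$L_\lambda r^\gamma = \big[\gamma(\gamma+n-2) - \lambda\big]\,r^{\gamma-2} + (n-\gamma)(n-1+\gamma)\,r^{\gamma-2n}.$$
This is negative everywhere for $\gamma = 1-n$. For fixed $\gamma\in(\delta,2)$ it is negative outside a compact set. So $\psi := r^\gamma + Mr^{1-n}$ satisfies $L_\lambda\psi<0$ when $M$ is large. The quotient $y/\psi$ tends to zero at both ends. If it had a positive maximum $\mu$, then $\mu\psi - y \geq 0$ would vanish at some point, where $0 \leq L_\lambda(\mu\psi-y) = \mu L_\lambda\psi < 0$. The same applies to $-y$, so $y=0$.
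\end{proof}

\subsection{The Linear Analysis}

\begin{prop}\label{prop:lin}
For small $\tau$, the operator $\mathcal L(u,b,k) := Lu + W(b) + Z(k)$ is an isomorphism from $\mathcal X$ onto $C^{0,\beta}(\tilde\Lambda)$, and
$$\|(u,b,k)\| \leq C\,\|\mathcal L(u,b,k)\|_{0,\delta-2}.$$
\end{prop}

\begin{proof}
The operator $L$ has index zero. The unknowns $b$ and $k$ add $2(n+1)$ dimensions per edge and $n+1$ per vertex, and conditions (i) and (ii) remove the same numbers. So $\mathcal L$ has index zero, and it is enough to prove the estimate.

Suppose that it fails. Then there are approximate solutions with $\tau_i\to0$ and triples $(u_i,b_i,k_i)$ of norm one whose images tend to zero. Pass to a subsequence along which the graph is fixed, the radius, the centres, $b_i$ and $k_i$ converge, and $u_i$ converges in $C^2_{\mathrm{loc}}$ on each punctured hypersphere. By Lemma \ref{lem:liou}(a), the limits of $u_i$, $b_i$ and $k_i$ are zero. In particular $\|Lu_i\|_{0,\delta-2}\to0$.

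The Schauder estimate on the balls $B_x$ gives
$$\|u_i\|_{2,\delta} \leq C\big(\|Lu_i\|_{0,\delta-2} + \sup \zeta^{-\delta}|u_i|\big).$$
So there are points $x_i$ with $|u_i(x_i)| \geq c\,r_i^{\delta}$, where $r_i := \zeta(x_i)$. Since $u_i\to0$ away from the punctures, $r_i\to0$. Dilate the neck containing $x_i$ by $1/r_i$. By Lemma \ref{lem:neck}(a), a subsequence of $r_i^{-\delta}u_i$ converges in $C^2_{\mathrm{loc}}$ to a non-zero function as in part (b) or (c) of Lemma \ref{lem:liou}. This is a contradiction.
\end{proof}

\subsection{The Non-Linear Problem}

Let $H(u)$ denote the mean curvature of the normal graph of $u$ over $\tilde\Lambda$.

\begin{prop}\label{prop:nonlin}
For small $\tau$ and all $(p,a)$ satisfying \eqref{eq:adm}, there is $(u,b,k)\in\mathcal X$ of norm $o(\tau)$ such that
\begin{equation}\label{eq:main}
H(u) - H_\alpha = W(b-a) + Z(k).
\end{equation}
It depends continuously on $(p,a)$, and it is $G$-invariant when $(p,a)$ is.
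\end{prop}

\begin{proof}
Write $H(u) = H(0) - Lu + \mathcal N(u)$. By \eqref{eq:err}, the equation to be solved is
$$\mathcal L(u,b,k) = \mathcal E + \mathcal N(u).$$
On $B_x$, the quantity $\zeta(x)H(u)$ is a smooth function, with uniform bounds, of the $2$-jet of $u/\zeta(x)$. This function has norm at most $\zeta(x)^{\delta-1}\|u\|_{2,\delta}$. Since $\zeta^{-1}\zeta^{2\delta-2} \leq \zeta^{\delta-2}$, it follows that
$$\|\mathcal N(u) - \mathcal N(u')\|_{0,\delta-2} \leq C\big(\|u\|_{2,\delta} + \|u'\|_{2,\delta}\big)\,\|u-u'\|_{2,\delta}$$
on a ball of fixed radius. Also $\|\mathcal E\|_{0,\delta-2} = o(\tau)$. By Proposition \ref{prop:lin} and the contraction principle, there is exactly one solution in a small ball of fixed radius in $\mathcal X$, and its norm is $o(\tau)$.

Uniqueness gives the invariance. For fixed $\tau$, the $\tilde\Lambda[p,a]$ form a smooth family, which can locally be parametrized by one manifold with the waists held fixed. Equation \eqref{eq:main} and conditions (i), (ii) then depend smoothly on $(p,a)$, and their linearization at the solution is invertible. The implicit function theorem and uniqueness give the continuity.
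\end{proof}

\section{Solution of the Finite-Dimensional Problem}

It remains to choose $(p,a)$ so that $b=a$ and $k=0$.

\subsection{The Balancing Map}

Let $\Lambda$ be the normal graph given by Proposition \ref{prop:nonlin}, and let $\Lambda_v$ be its part over $\tilde\Lambda_v$. For $Y\in\mathfrak{so}(n+2)$, set
$$\Phi_v(Y) := -\frac{1}{|\Sph^{n-1}|}\int_{\Lambda_v}(H-H_\alpha)\,\langle Yx,\nu\rangle .$$
Define the \emph{force} $f_v\in T_{p_v}\Sph^{n+1}$ by $\langle f_v,V\rangle := \Phi_v(Vp_v^{\top} - p_vV^{\top})$. The rotation used here has velocity $V$ at $p_v$.

\begin{prop}\label{prop:force}
The forces satisfy
\begin{equation}\label{eq:force}
f_v = \sum_{e\ni v}\eps_e^{n-1}\,T_{ve} + O(\tau\bar\eps^{\,n-1}).
\end{equation}
If $b=a$, then $|k|\leq C|f|$ and $|\langle f,Yp\rangle| \leq C\tau|f||Y|$ for all $Y\in\mathfrak{so}(n+2)$.
\end{prop}

\begin{proof}
The field $Yx$ is Killing, so its divergence along $\Lambda$ vanishes. Hence
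$$-\int_{\Lambda_v}H\langle Yx,\nu\rangle = \int_{\partial\Lambda_v}\langle Yx,\eta\rangle,$$
where $\eta$ is the outward conormal. Its ambient divergence also vanishes, so its flux through any $n$-cycle of $\Sph^{n+1}$ is zero. Capping the boundary spheres by cones gives $\int_{\Lambda_v}\langle Yx,\nu\rangle = O(\bar\eps^{\,n}|Y|)$. The same two identities on the closed hypersurface $\Lambda$ give $\sum_v\Phi_v = 0$.

Near a waist, $u$ has size $O(\tau\bar\eps^{\,\delta-1}) = O(\tau)$ in $C^1$ after dilation. So the corresponding boundary sphere has area $|\Sph^{n-1}|\,\eps_e^{n-1}(1+O(\tau))$ and lies within $O(\bar\eps)$ of the centre of the waist. Its conormal is within $O(\tau)$ of the unit tangent $T$ of the axis there. The quantity $\langle Yx,T\rangle$ is constant along the axis, and evaluating it at $\exp_{p_v}a_{ve}$ gives $\langle Yp_v,T_{ve}\rangle + O(\tau|Y|)$. This proves \eqref{eq:force}.

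If $b=a$, then $H-H_\alpha = \phi_v\ell_{k_v}$ on $\Lambda_v$. On the support of $\phi_v$, the hypersurface $\Lambda_v$ is within $O(\tau)$ of $S(p_v)$ in $C^1$. Therefore
$$\Phi_v(Y) = -\frac{1}{|\Sph^{n-1}|}\int_{S(p_v)}\phi_v\,\ell_{k_v}\,\ell_{Yp_v} + O(\tau|k_v||Y|).$$
The integral is a uniformly positive definite bilinear form in $k_v$ and $Yp_v$. It follows that $|k_v|\leq C|f_v|$ and that $\Phi_v(Y) = \langle f_v,Yp_v\rangle + O(\tau|f_v||Y|)$. Summing over $v$ finishes the proof.
\end{proof}

\subsection{Rescaling the Displacements}\label{sec:coords}

The gradient of $t_e$ with respect to $p_v$ is $-T_{ve}$. Hence $F = -\nabla E$, where
$$E(p) := \sum_e\int_0^{t_e(p)}\eps(t)^{n-1}\,\dif t .$$
So $\mathring p$ is a critical point of $E$, and $Q$ is the Hessian of $\bar\eps^{\,1-n}E$ there, restricted to $\mathcal D$.

Let $\sigma_1,\dots,\sigma_N$ be an orthonormal basis of the image of $Q$ consisting of eigenvectors, with eigenvalues $\mu_i$. Rotations in $\mathcal D$ lie in $\ker Q$, which is orthogonal to this image. Applying (B) to $\sigma_i$ and to elements of $\ker Q$ therefore shows that
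\begin{equation}\label{eq:spec}
|\mu_i|\geq 1/K, \qquad \text{and every } \hat f\in\ker Q \text{ equals } Y\mathring p \text{ with } |Y|\leq K|\hat f| .
\end{equation}
For $\xi\in\R^N$, define
$$p(\xi) := \exp_{\mathring p}\Big(\sum_i \xi_i\sqrt{\tau/|\mu_i|}\;\sigma_i\Big), \qquad J := \mathrm{diag}(\mathrm{sign}\,\mu_i).$$

\begin{lemma}\label{lem:coords}
For $|\xi|\leq c$, one has $|\partial_i p|\leq C\sqrt\tau$ and $|\partial_i t_e|\leq C\tau$, and
\begin{equation}\label{eq:model}
\frac1\tau\sum_e\Big(\frac{\eps(t_e)}{\bar\eps}\Big)^{n-1}\,\nabla_\xi t_e = J\xi + O(|\xi|^2).
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:spec}. The gaps are smooth functions of the centres, with uniform bounds. So their second and third $\xi$-derivatives are $O(\tau)$ for $|\xi| \leq 1$. Differentiating $E$ twice and using $t\eps'\sim\eps$ gives
$$\langle Q\sigma,\sigma\rangle \geq \frac c\tau\sum_e \big(\Dif t_e(\sigma)\big)^2 - C|\sigma|^2 .$$
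Hence $(\Dif t_e(\sigma_i))^2 \leq C\tau(|\mu_i|+1) \leq C\tau|\mu_i|$. This says that $\partial_it_e = O(\tau)$ at $\xi=0$, and the same bound follows for $|\xi|\leq1$.

Thus $t_e/\tau$ is bounded in $C^3$, and it is bounded away from zero for $|\xi|\leq c$. By \eqref{eq:eps}, the function $E(p(\xi))/(\tau\bar\eps^{\,n-1})$ has bounded third derivatives there. At the origin its gradient is zero and its Hessian is $J$. Its gradient at $\xi$ is the left side of \eqref{eq:model}, so Taylor's theorem applies.
\end{proof}

\subsection{Conclusion of the Proof of the Main Theorem}\label{sec:end}

\paragraph{Existence.}
Identify the tangent spaces at $p_v(\xi)$ and $\mathring p_v$ by parallel transport. For small $\kappa>0$, let $\Omega$ be the compact convex set of pairs $(\xi,a)$ with $|\xi|\leq\kappa$, $|a|\leq\kappa^2\tau$ and $a$ invariant under $G$. By Lemma \ref{lem:coords}, condition \eqref{eq:adm} holds on $\Omega$. Define $\Theta : \Omega\to\R^N$ by
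$$\Theta_i := -\frac{\langle f,\partial_ip\rangle}{\tau\bar\eps^{\,n-1}} .$$
We have $\eps_e = \eps(t_e)(1+O(\kappa^2))$. So \eqref{eq:force} and Lemma \ref{lem:coords} give
$$\Theta = \frac1\tau\sum_e\Big(\frac{\eps_e}{\bar\eps}\Big)^{n-1}\nabla_\xi t_e + O(\sqrt\tau) = J\xi + O(\kappa^2+\sqrt\tau),$$
with constants independent of $\kappa$. Also $b = o(\tau)$. If first $\kappa$ and then $\tau$ is chosen small, the continuous map
$$(\xi,a)\longmapsto(\xi - J\Theta,\ b)$$
sends $\Omega$ into itself. By Brouwer's theorem it has a fixed point, at which $\Theta=0$ and $b=a$.

At this point, let $\hat f\in\mathcal D$ be the image of $f$ under the adjoint of the differential of $\exp_{\mathring p}$. Then $|\hat f-f|\leq C\sqrt\tau|f|$, and $\Theta=0$ says that $\hat f\in\ker Q$. By \eqref{eq:spec}, $\hat f = Y\mathring p$ with $|Y|\leq C|f|$. Hence $|f-Yp|\leq C\sqrt\tau|f|$, and Proposition \ref{prop:force} gives
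$$|f|^2 = \langle f,Yp\rangle + \langle f,f-Yp\rangle \leq C\sqrt\tau\,|f|^2 .$$
So $f=0$, and therefore $k=0$. Equation \eqref{eq:main} now reads $H(u) = H_\alpha$, and $\Lambda$ is smooth by elliptic regularity.

Since $\kappa$ can be taken arbitrarily small, $p-\mathring p = o(\sqrt\tau)$ and $t_e = \tau_e+o(\tau)$. Together with Lemma \ref{lem:neck}(a), this proves assertion (1). Assertion (2) follows from
$$\|u\|_{C^{2,\beta}(\tilde\Lambda)} \leq C\bar\eps^{\,\delta-2-\beta}\|u\|_{2,\delta} \leq C\tau\,\bar\eps^{\,-(1+\beta)/2} = o(1).$$

\paragraph{Embeddedness.}
Let $\Sigma$ be either $\Lambda$ or $\tilde\Lambda$. It will be shown that, under the proviso in (3), $\Sigma$ is embedded exactly when the balls bounded by the $S(p_v)$ are disjoint. It suffices to argue along a sequence with $\tau\to0$ for which the graph is fixed and the radius and centres converge. Away from the limiting neck points, $\Sigma$ consists of radial graphs of size $o(\tau)$ in $C^1$ over the $S(p_v)$.

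Suppose first that two of the limiting open balls meet. If their boundaries are distinct, they cross transversally at a point that is not a neck point, so $\Sigma$ is not embedded. If the boundaries coincide and the two sheets are disjoint away from the necks, then one sheet lies inside the other there. By (A), the neck points of the two sheets are different. A neck of the inner sheet leads to a hypersphere on the outside, so it crosses the outer sheet. Again $\Sigma$ is not embedded.

Otherwise, double points of $\Sigma$ can accumulate only where exactly two limiting hyperspheres touch. If these are not neighbours, then $S(p_v)$ and $S(p_{v'})$ are separated, or overlap, by at least $\tau/K$. So the two graphs meet exactly when the two balls do.

If they are neighbours, then $\Sigma$ is locally a graph over a neck. There
$$|u| \leq o(\tau)\,r = o(\tau^2+r^2) = o(\bar\eps+r^2).$$
By Lemma \ref{lem:neck}(b), the two halves stay on opposite sides of $z=0$ where $r\geq4\eps_e$. A double point would thus come from two points with nearly the same $r$, lying either in one half or both in $r\leq8\eps_e$. After dilation by $1/r$, such a region converges in $C^1$ to an embedded piece of a catenoid or hyperplane, so there is no double point. This proves (3) and completes the proof. \hfill\qedsymbol

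\begin{rmk}
The necks may be replaced by exact catenoids with the same waists, joined to the hyperspheres through annuli that become flat after dilation. By Lemma \ref{lem:neck}(a), the resulting hypersurface has the same limit as $\tilde\Lambda$ at every scale. So $\Lambda$ is a normal graph over it too, by a function that is $o(1)$ in the scale-invariant norm $\|\cdot\|_{2,1}$. For $n\geq3$ the dislocations $a = b = o(\tau)$ are $o(\bar\eps)$, so this applies to the approximate solution of \cite{b1} with centres $p_v$. For $n=2$ it applies once the necks of that solution are adjusted by the dislocations.
\end{rmk}

\section{An Application of the Balancing Condition}

For a fixed network, (B) can be checked without reference to $\tau$. Fix a graph and centres such that all edges have length $2\alpha_0<\pi$, their midpoints are distinct, and $\sum_e T_{ve}=0$ at each vertex. Put $\alpha := \alpha_0-\tau/2$. Then (A) and \eqref{eq:bal} hold, and
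$$Q = B + \lambda R^*R, \qquad \lambda := (n-1)\,\eps'(\tau)/\eps(\tau)\to\infty .$$
Here $B$ is the Hessian of total length on $\mathcal D$, and $R\sigma := (\Dif t_e(\sigma))_e$.

Suppose that the only null vectors of the form $B$ restricted to $\ker R$ are rotations. Then (B) holds with $K$ independent of $\tau$. If not, there would be unit vectors $\sigma$ orthogonal to the rotations with $Q\sigma\to0$ as $\tau \to 0$. These satisfy $R\sigma\to0$, so any limit is a null vector of $B$ on $\ker R$, which is a contradiction.

For example, take the edges of a regular tetrahedron projected onto a great $\Sph^2\subseteq\Sph^{n+1}$, and divide each into the same number of equal arcs. Let $G$ be the product of the full tetrahedral group and $O(n-1)$. An invariant displacement fixes the four vertices and moves the other centres along the edges, so $\ker R=0$. The Main Theorem therefore applies for all small $\tau$ and in every dimension.

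\end{document}
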